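\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\fP}{\mathfrak P}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{On the Classification of Subshift Presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the subshifts that Krieger has presented by finite directed graphs with labels in an $\cR$-graph semigroup $\cS$. Among them are the Dyck, Motzkin and Markov-Dyck shifts. We assume that every edge generator of $\cS$ has a matching generator, and that the elements of $\cS$ are determined by their contexts. After a contraction of edges this covers the graph inverse semigroups of all strongly connected graphs other than cycles. A presentation has an adjacency matrix $A$ over the semiring $\Z_+\cS$.

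We prove that two such subshifts are topologically conjugate if and only if, up to an isomorphism of the semigroups, their matrices are strong shift equivalent over $\Z_+\cS$. The conjugacy is not assumed to respect the labels.

We classify these subshifts up to flow equivalence. A complete invariant consists of the semigroup together with the stable elementary equivalence class of $I-A$ over the ring $\Z\cS$, and every class of square matrices over this ring occurs. For a graph inverse semigroup the ring is a Cohn path algebra. These results extend the theorems of Williams and of Franks from subshifts of finite type to subshifts of Dyck type.

As applications we show that a Markov-Dyck shift keeps its flow equivalence class when an edge of its graph is replaced by a path of seven edges, and that the flow equivalence problem for subshifts that arise from a Dyck shift by excluding finitely many words contains the problem of simultaneous conjugacy of invertible integer matrices.
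\end{abstract}

\maketitle

\section{Introduction}

The subshifts of this paper are given by finite directed graphs whose edges carry labels in a semigroup with zero. We write $s$ and $t$ for source and target, and $\sigma$ for the shift. For background we refer to \cite{LM}. We begin with the semigroups, which come from \cite{Kr3}.

Let $\cE^-$ and $\cE^+$ be the non-empty edge sets of two finite strongly connected directed graphs with the same vertex set $\fP$. Let $\cR$ be a set of pairs $(e^-,e^+)\in\cE^-\times\cE^+$ with $s(e^-)=t(e^+)$ and $t(e^-)=s(e^+)$. The \emph{$\cR$-graph semigroup} $\cS$ of these data is the semigroup with zero that is generated by the edges and by idempotents $\one_\p$, $\p\in\fP$, subject to
$$
\one_\p\one_\q=0\quad(\p\ne\q),\qquad \one_{s(e)}e=e=e\one_{t(e)},\qquad
e^-e^+=\begin{cases}\one_{s(e^-)},&(e^-,e^+)\in\cR,\\0,&(e^-,e^+)\notin\cR.\end{cases}
$$
If $\cE^-$ is a copy of the edge set of a graph $G$, if $\cE^+$ is the reversed copy, and if $\cR$ matches the two copies of each edge, then $\cS$ is the graph inverse semigroup $\cS(G)$ \cite{AH}. One vertex with $N\ge2$ loops gives the Dyck inverse monoid $\cD_N$, whose generators we write as $\alpha_i^\pm$, $1\le i\le N$. We impose two conditions.

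\medskip
\noindent(S1) Every edge occurs in a pair that belongs to $\cR$.

\smallskip
\noindent(S2) If $f,f'\in\cS$ are such that $gfh\ne0\Leftrightarrow gf'h\neq0$ for all $g,h\in\cS$, then $f=f'$.
\medskip

\noindent Both hold for the $\cR$-graph semigroups that are obtained in \cite[Sections 2 and 3]{Kr3} as the associated semigroups of subshifts with Property $(A)$. They hold for $\cS(G)$ if every vertex of $G$ has at least two incoming edges, and every strongly connected graph other than a cycle can be reduced to this case (Proposition \ref{contract}).

Let $\Z\cS$ be the ring that has the non-zero elements of $\cS$ as a $\Z$-basis, the zero of $\cS$ being identified with $0$. Its unit is $\sum_\p\one_\p$. Let $\Z_+\cS$ be the semiring of its elements with non-negative coefficients. A square matrix $A$ over $\Z_+\cS$ is the adjacency matrix of a labelled graph: the coefficient of $f$ in $A_{ij}$ is the number of edges from $i$ to $j$ with label $f$. The label $\lambda(w)$ of a path $w$ is the product of the labels of its edges. We denote by $X(A)$ the subshift of the bi-infinite paths all of whose finite subpaths have non-zero labels.

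Set $\cS(\p,\q)=\one_\p\cS\one_\q\setminus\{0\}$. A matrix over $\Z\cS$ is \emph{typed} if every index $i$ has been given a type $\p(i)\in\fP$, and its $(i,j)$ entry is a combination of elements of $\cS(\p(i),\p(j))$. We call a typed square matrix over $\Z_+\cS$ \emph{saturated} if all types occur, and if for all vertices $i,j$ and all $f\in\cS(\p(i),\p(j))$ there is a non-empty path from $i$ to $j$ with label $f$. The \emph{$\cS$-presentations} of \cite{HIK} and \cite{Kr3} are the subshifts $X(A)$ with $A$ saturated and with no label that involves both $\cE^-$ and $\cE^+$. We shall not need this last restriction. Examples are the Dyck shifts \cite{Kr1}, the Motzkin, Markov-Dyck and $\cR$-graph shifts, and certain subshifts that arise from Dyck shifts by excluding words \cite{IK}. For graph inverse semigroups, \cite[Theorem 7.4]{Kr3} describes intrinsically the subshifts with Property $(A)$ that have such a presentation.

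Two relations between matrices will be used. \emph{Strong shift equivalence} over $\Z_+\cS$ is the equivalence relation that is generated by the passage from $PQ$ to $QP$, where $P$ and $Q$ are rectangular matrices over $\Z_+\cS$. Square matrices $M$ and $M'$ over $\Z\cS$ are \emph{stably elementarily equivalent}, $M\sim M'$, if
$$
E(M\oplus I)F=M'\oplus I
$$
for identity matrices of suitable sizes and products $E,F$ of elementary matrices. An elementary matrix $E_{ij}(f)$, $i\neq j$, differs from the identity by the entry $f$ at $(i,j)$.

For subshifts of finite type, Williams \cite{W} showed that topological conjugacy is strong shift equivalence over $\Z_+$. Franks \cite{F} classified the infinite irreducible ones up to flow equivalence by the invariants of Parry and Sullivan \cite{PS} and of Bowen and Franks \cite{BF}. Williams' theorem was extended to sofic shifts by Nasu \cite{N}, and to arbitrary subshifts, at the price of infinite sequences of matrices, by Matsumoto \cite{M1}. Boyle and Sullivan \cite{BS} extended Franks' theorem to extensions by a finite group, with equivalences that are required to commute with the group.

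For subshifts of Dyck type the known results go mainly in one direction. Krieger \cite{Kr2} attached a semigroup to the subshifts with Property $(A)$. Its invariance under flow equivalence was proved by Costa and Steinberg \cite{CS} and by Krieger \cite{Kr4}. Flow equivalence is known to determine the graph for the Dyck shifts \cite{M2}, for Markov-Dyck and Markov-Motzkin shifts of graphs without vertices that have a single incoming edge \cite{CS}, and for certain $\cR$-graph shifts \cite{Kr4}. B\'eal, Blockelet and Dima \cite{BBD} decomposed into splittings and amalgamations those conjugacies of edge-Dyck shifts that preserve, coordinate by coordinate, the distinction between opening, closing and neutral symbols. To our knowledge there has been no complete invariant for the presentations over a given semigroup, not even for $\cD_2$.

In Section 2 we collect operations on matrices over $\Z_+\cS$. In Section 3 we show that two labellings of a subshift that differ by a bounded delay lead to strong shift equivalent matrices. In Section 4 we show that every topological conjugacy between presentations induces an isomorphism of the semigroups, and preserves the labels up to such a delay. It follows that $X(A)$ and $X(A')$ are topologically conjugate if and only if $\theta(A)$ and $A'$ are strong shift equivalent over $\Z_+\cS'$ for some isomorphism $\theta:\cS\to\cS'$ (Theorem \ref{conj}).

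In Section 5 we bring saturated matrices into a form in which every elementary operation can be carried out by a flow equivalence. The row and column moves used there are those of \cite{F,B,BS}. In Section 6 we obtain the main result: $X(A)$ and $X(A')$ are flow equivalent if and only if $I-\theta(A)\sim I-A'$ for some isomorphism $\theta$ (Theorem \ref{flow}). No positivity condition remains in this criterion, and every square matrix over $\Z\cS$ is equivalent to some $I-A$ (Theorem \ref{range}). Section 7 contains the applications. Our criteria are algebraic, and we leave open whether the one for flow equivalence is decidable.

\section{Matrices over $\cR$-graph semigroups}

We denote by $\cS^-$ (by $\cS^+$) the set of products along the paths in $\cE^-$ (in $\cE^+$), where the empty path at $\p$ has the product $\one_\p$. The defining relations form a confluent rewriting system. Therefore distinct paths have distinct products, and every non-zero $f\in\cS$ has a unique factorization
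$$
f=f^+f^-,\qquad f^+\in\cS^+,\ f^-\in\cS^-.
$$
We call $\p$ and $\q$ the left and the right type of $f\in\cS(\p,\q)$, and we call the right type of $f^+$ the middle type of $f$. If the types match, then
\begin{equation}\label{nf1}
(ufv)^+=uf^+,\quad (ufv)^-=f^-v,\qquad u\in\cS^+,\ v\in\cS^-.
\end{equation}
In particular $ufv\neq0$, and $u$ and $v$ can be cancelled. Also,
\begin{equation}\label{nf2}
\text{if $fg\ne0$, then $f^+$ is a prefix of $(fg)^+$ and $g^-$ is a suffix of $(fg)^-$.}
\end{equation}
Hence $fg=\one_\p$ implies $f\in\cS^-$ and $g\in\cS^+$. By (S1) every $v\in\cS^-$ has a right inverse $\bar v\in\cS^+$, and every $u\in\cS^+$ has a left inverse $\bar u\in\cS^-$. Writing $f=(fv)\bar v$ with a suitable $v$, one sees that
\begin{equation}\label{through}
\text{for every $\p$, every $f\neq0$ is a product $gh$ in which $g$ has right type $\p$.}
\end{equation}
In a typed graph the empty path at a vertex of type $\p$ has the label $\one_\p$. A cycle with such a label is called \emph{neutral}. If $A$ is saturated, then every path with non-zero label extends by neutral cycles to a point of $X(A)$.

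By Whitehead's lemma $T\oplus T^{-1}$ is a product of elementary matrices for every invertible $T$. Thus similar matrices are stably elementarily equivalent. Reducing $\left(\begin{smallmatrix}I&P\\Q&I\end{smallmatrix}\right)$ in two ways gives
\begin{equation}\label{PQ}
I-PQ\sim I-QP.
\end{equation}

Let $A$ have an edge $\epsilon$ from $i$ to $j\ne i$ with label $f$. The \emph{row move} along $\epsilon$ deletes $\epsilon$, and adds an edge $[\epsilon\eta]$ from $i$ to $t(\eta)$ with label $f\lambda(\eta)$ for every edge $\eta$ that leaves $j$ and has $f\lambda(\eta)\neq0$. The new matrix $A'$ satisfies $A'-I=E_{ij}(f)(A-I)$. The \emph{column move} along $\epsilon$ is defined symmetrically and gives $A'-I=(A-I)E_{ij}(f)$. We write $\approx$ for the equivalence relation that is generated by these moves and by strong shift equivalence.

\begin{lemma}\label{easy}
If $A$ and $A'$ are strong shift equivalent over $\Z_+\cS$, then $X(A)$ and $X(A')$ are topologically conjugate. If $A\approx A'$, then they are flow equivalent, and $I-A\sim I-A'$.
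\end{lemma}
\begin{proof}
Let $A=PQ$ and $A'=QP$. A product of two basis elements of $\Z\cS$ is a basis element or zero. Hence the edges of $A$ correspond, with their endpoints and labels, to the pairs of a $P$-edge and a following $Q$-edge with non-zero product, and similarly for $A'$. Both subshifts are thereby identified with the set of alternating bi-infinite paths with non-zero finite products. Regrouping the pairs is a conjugacy.

After a row move along $\epsilon$, the subshift $X(A')$ is conjugate to the first return map to the set $\{x\in X(A):x_{-1}\ne\epsilon\}$, which is closed and open and meets every orbit. Column moves are symmetric. For the last assertion apply (\ref{PQ}).
\end{proof}

The removal of a vertex without incoming edges, or without outgoing edges, is a strong shift equivalence. If a vertex $k$ carries no loop, we can apply the row move to all edges that enter $k$ and then remove $k$. We call this \emph{eliminating} $k$. To \emph{subdivide} an edge with label $f$ and middle type $\p$ is to replace it by a path of two or more edges with the labels $f^+,\one_\p,\dots,\one_\p,f^-$. This is undone by eliminations. Both operations preserve the class of $A$ under $\approx$.

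We need higher block graphs with a particular labelling, which is essentially the one in \cite[Proposition 7.1]{Kr3}. Let $\partial A$ have the edges of $A$ as vertices, the type of $\epsilon$ being the middle type of $\lambda(\epsilon)$. It has an edge from $\epsilon$ to $\eta$ with label $\lambda(\epsilon)^-\lambda(\eta)^+$ if $t(\epsilon)=s(\eta)$ and this product is not zero. The factorization of the labels yields a factorization $A=PQ$ with $\partial A=QP$. Thus $A$ is strong shift equivalent to $\partial^nA$ for all $n$.

\begin{lemma}\label{blocks}
The vertices and the edges of $\partial^nA$, $n\geq1$, are the paths in $A$ of length $n$ and of length $n+1$ that have non-zero labels. The type of a vertex $w$ is the middle type of $\lambda(w)$. If a path $b$ in $A$ gives rise to a path in $\partial^nA$ from $w$ to $w'$, then the label $\lambda_n(b)$ of the latter is determined by
\begin{equation}\label{blocklabel}
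\lambda(b)=\lambda(w)^+\lambda_n(b)\lambda(w')^-.
\end{equation}
\end{lemma}
\begin{proof}
For $n=1$ this follows from the definition and (\ref{nf1}). For the induction step apply the case $n=1$ to $\partial^nA$, and note that for an edge $b$ of $\partial^nA$ from $w$ to $w'$ one has $\lambda(b)^+=\lambda(w)^+\lambda_n(b)^+$ and $\lambda(b)^-=\lambda_n(b)^-\lambda(w')^-$.
\end{proof}

\begin{lemma}\label{prune}
Let $X(A)\neq\emptyset$, and let $A'$ arise from $A$ by deleting edges that occur in no point of $X(A)$. Then $A$ and $A'$ are strong shift equivalent.
\end{lemma}
\begin{proof}
By compactness there is an odd $n$ such that no path of length $n$ with non-zero label has a deleted edge in the middle. The graphs $\partial^nA$ and $\partial^nA'$ then have the same bi-infinite paths, with the same labels. Successive removal of vertices without incoming or without outgoing edges reduces them to the same graph.
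\end{proof}

\begin{lemma}\label{sat}
Saturation is preserved by $\partial$, by subdivision, and by the elimination of a vertex that is not the only one of its type.
\end{lemma}
\begin{proof}
By (\ref{nf2}) the first edge of a neutral cycle at a vertex of type $\p$ has middle type $\p$. Hence all types occur in $\partial A$. Given edges $\epsilon,\eta$ and an element $f$ with their middle types as left and right type, choose a path $b$ from $t(\epsilon)$ to $s(\eta)$ with the label $\bar vf\bar u$, where $v=\lambda(\epsilon)^-$ and $u=\lambda(\eta)^+$. Then $\lambda_1(\epsilon b\eta)=f$.

A vertex that is created by subdivision is reached from an old vertex with a label $u\in\cS^+$, and it leads to an old vertex with a label $v\in\cS^-$. Using $\bar u$ and $\bar v$, one joins it in both directions to an old vertex of its own type by paths whose label is the idempotent of this type. Finally, elimination does not change the non-zero labels of the paths between the remaining vertices.
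\end{proof}

\section{Labellings}

A \emph{labelling} of a subshift $X$ is a locally constant map $\mu:X\to\cS$ such that
$$
\mu^{(n)}(x)=\mu(x)\mu(\sigma x)\cdots\mu(\sigma^{n-1}x)\ne0,\qquad x\in X,\ n\geq1.
$$
We let $\mu^{(0)}(x)=\one_\p$, where $\p$ is the left type of $\mu(x)$. If there are locally constant maps $a,b:X\to\cS$ with
\begin{equation}\label{adj}
\mu=ab,\qquad \nu=b\,(a\circ\sigma),
\end{equation}
then $\mu$ is a labelling if and only if $\nu$ is, and we call $\mu$ and $\nu$ \emph{adjacent}. Labellings are \emph{linked} if a finite chain of adjacent labellings joins them. For instance, $\mu$ is adjacent to $\mu\circ\sigma$.

\begin{lemma}\label{delay}
Let $\mu$ and $\nu$ be labellings of $X$. Let $n\geq1$, and let $\ell,r:X\to\cS$ be locally constant maps such that
$$
\mu\,(\ell\circ\sigma)=\ell\nu,\qquad \ell r=\mu^{(n)},\qquad r\,(\ell\circ\sigma^n)=\nu^{(n)}.
$$
Then $\mu$ and $\nu$ are linked.
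\end{lemma}
\begin{proof}
Set $u=\ell^+$ and $v=\ell^-$. The first identity reads $\mu(u\circ\sigma)(v\circ\sigma)=uv\nu$, and this product does not vanish, since it is a factor of $\mu^{(n+1)}$. By (\ref{nf1}) and (\ref{nf2}), $u$ is a prefix of $(\mu(u\circ\sigma))^+$. Hence there is a unique $\kappa$ with $\mu(u\circ\sigma)=u\kappa$. Cancelling $u$ gives $\kappa(v\circ\sigma)=v\nu$.

We link $\mu$ to $\kappa$. Set $\pi_k=(\mu^{(k)})^+$, $0\le k\le n$. At every point, $\pi_k$ is a prefix of $\pi_{k+1}$, and $u$ is a prefix of $\pi_n$. Let $u_k$ be pointwise the shorter one of $u$ and $\pi_k$. Then $u_0=\mu^{(0)}$, $u_n=u$, and $u_{k+1}=u_ka_k$ with $a_k(x)\in\cS^+$.

If $u_k(\sigma x)=u(\sigma x)$, then $\mu(x)u_k(\sigma x)=u(x)\kappa(x)$. If $u_k(\sigma x)=\pi_k(\sigma x)$, then $(\mu(x)u_k(\sigma x))^+=\pi_{k+1}(x)$. In both cases $u_{k+1}(x)$ is a left factor, and we can define $b_k$ by
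$$
\mu\,(u_k\circ\sigma)=u_{k+1}b_k,\qquad 0\le k<n.
$$
Define $\mu_k$ by $\mu(u_k\circ\sigma)=u_k\mu_k$. Then $\mu_0=\mu$, $\mu_n=\kappa$, and cancellation gives
$$
\mu_k=a_kb_k,\qquad \mu_{k+1}=b_k\,(a_k\circ\sigma).
$$
All of these maps are locally constant.

The third identity shows that $v(x)$ is a suffix of $\nu^{(n)}(\sigma^{-n}x)^-$. The time symmetric argument, with $v_k(x)$ the shorter one of $v(x)$ and $\nu^{(k)}(\sigma^{-k}x)^-$, therefore links $\nu$ to $\kappa$.
\end{proof}

\begin{lemma}\label{linked}
Let $A$ and $A'$ be saturated matrices over $\Z_+\cS$ with label maps $\lambda$ and $\lambda'$, and let $\varphi:X(A)\to X(A')$ be a topological conjugacy. If the labellings $x\mapsto\lambda(x_0)$ and $x\mapsto\lambda'(\varphi(x)_0)$ of $X(A)$ are linked, then $A$ and $A'$ are strong shift equivalent.
\end{lemma}
\begin{proof}
Let $Y$ be a subshift of finite type, and let $\mu:Y\to\cS$ be locally constant. Represent $Y$ as an edge shift in such a way that $\mu(y)$ depends only on $y_0$. Label the edges by $\mu$, omit those with label zero, and call the resulting matrix $A(Y,\mu)$.

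As in \cite{W,N}, the strong shift equivalence class of $A(Y,\mu)$ depends only on the conjugacy class of the pair $(Y,\mu)$. Indeed, a state splitting, in which the copies of an edge inherit its label, is a passage from $PQ$ to $QP$, where one of the factors is a $0$-$1$ matrix. If $\mathcal P$ and $\mathcal P'$ are the edge partitions of two representations, then for large $m$ the partition $\bigvee_{|i|\le m}\sigma^i(\mathcal P\vee\mathcal P')$ is reached from either of them by splittings. Starting from $\mathcal P$, one first passes to $\bigvee_{|i|\le m}\sigma^i\mathcal P$, which refines $\mathcal P'$, and then adjoins the translates of $\mathcal P'$ one at a time.

If (\ref{adj}) holds on $Y$, choose the representation such that $a$ is a function of the vertices and $b$ a function of the edges. With the diagonal matrix $D$ of the values of $a$, one has $A(Y,\mu)=D\,A(Y,b)$ and $A(Y,\nu)=A(Y,b)\,D$.

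Now let $Y$ be the subshift of finite type that has the same blocks of length $m$ as $X(A)$ and is defined by these blocks. The linking chain involves finitely many maps and identities, each of which refers to a bounded window. For large $m$ they therefore extend to $Y$. Also $\varphi$ extends to a conjugacy of $Y$ onto a subshift of finite type $Y'$ that lies between $X(A')$ and the edge shift of $A'$. Hence $A(Y,\lambda)$ and $A(Y',\lambda')$ are strong shift equivalent. The matrix $A(Y,\lambda)$ arises from a higher block graph of $A$, with inherited labels, by deleting edges that are not used by $X(A)$. By Lemma \ref{prune} it is strong shift equivalent to $A$. The same applies to $A(Y',\lambda')$ and $A'$.
\end{proof}

\section{Topological conjugacy}

Let $\cS$ and $\cS'$ be $\cR$-graph semigroups that satisfy (S1) and (S2), and let $A$ and $A'$ be saturated matrices over $\Z_+\cS$ and $\Z_+\cS'$. Let $\varphi:X(A)\to X(A')$ be a topological conjugacy. Choose $L\geq1$ such that $[-L,L]$ is a coding window for $\varphi$ and for $\varphi^{-1}$. We set $K=3L$ and
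$$
\Lambda(y;m,n)=\lambda'(\varphi(y)_{[m,n)}),\qquad y\in X(A),\ m\le n.
$$

\begin{lemma}\label{subst}
Let $\tilde y$ arise from $y\in X(A)$ by replacing $y_{[0,m)}$ with a path of length $\tilde m$ that has the same source, target and label, where $m,\tilde m\ge0$. Then $\tilde y\in X(A)$, and
$$
\Lambda(y;-K,m+K)=\Lambda(\tilde y;-K,\tilde m+K).
$$
\end{lemma}
\begin{proof}
The replacement does not change the label of any subpath that contains the replaced part, so $\tilde y\in X(A)$. Set $w=\varphi(y)_{[-K,m+K)}$ and $\tilde w=\varphi(\tilde y)_{[-K,\tilde m+K)}$. These paths have the same source and target.

Let $z'\in X(A')$ carry $w$ on $[-K,m+K)$. Then $z=\varphi^{-1}(z')$ agrees with $y$ on $[-2L,m+2L)$. Make the same replacement in $z$. The image of the resulting point is $z'$ with $w$ replaced by $\tilde w$. By symmetry, $w$ and $\tilde w$ can be extended by the same pairs of paths. Since $A'$ is saturated, $g\lambda'(w)h\neq0$ is equivalent to $g\lambda'(\tilde w)h\ne0$ for $g,h\in\cS'$. Apply (S2).
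\end{proof}

We construct a map $\theta:\cS\to\cS'$. This is the construction that underlies the invariance of the associated semigroup \cite{Kr2,CS}. We carry it out because we need its explicit form.

For $\p\in\fP$ choose a vertex $i_\p$ of type $\p$ and a neutral cycle $c_\p$ at $i_\p$ of length $|c_\p|\geq K$. Let $d_\p$ be the cycle in $A'$ that $\varphi$ puts in place of $c_\p$ in the periodic point $c_\p^\infty$. For $f\in\cS(\p,\q)$ choose a path $w$ from $i_\p$ to $i_\q$ with label $f$, and set
$$
\Theta(f)=\Lambda(c_\p^\infty.\,w\,c_\q^\infty;\,-|c_\p|,\,|w|+|c_\q|),
$$
where the dot precedes the coordinate $0$. By Lemma \ref{subst} this non-zero element does not depend on $w$.

Let $g\in\cS(\q,\fr)$ be represented by a path $\tilde w$. If $fg\neq0$, then $fg$ is represented by $wc_\q^2\tilde w$, and $\Theta(fg)=\Theta(f)\Theta(g)$. Conversely, let $\Theta(f)\Theta(g)\neq0$. The two paths in $A'$ that define these elements are consecutive, and their concatenation occurs in a point of $X(A')$. All subpaths of length $4L+1$ of $c_\p^\infty wc_\q^2\tilde wc_\fr^\infty$ occur in $X(A)$, so the block map of $\varphi$ applies to this path and is undone by the block map of $\varphi^{-1}$. Hence $wc_\q^2\tilde w$ occurs in $X(A)$, and $fg\ne0$.

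In particular $\Theta(\one_\p)=\lambda'(d_\p^2)$ is a non-zero idempotent. Write it in normal form as $u_\p v_\p$. Cancellation gives $v_\p u_\p=\one_{\theta(\p)}$ for a vertex $\theta(\p)\in\fP'$. We set $\theta(0)=0$ and
$$
\theta(f)=v_\p\Theta(f)u_\q,\qquad f\in\cS(\p,\q).
$$
Then $\Theta(f)=u_\p\theta(f)v_\q$, so $\theta(f)\in\cS'(\theta(\p),\theta(\q))$. Moreover $\theta(\one_\p)=\one_{\theta(\p)}$, and $\theta(fg)=\theta(f)\theta(g)$ whenever the right type of $f$ is the left type of $g$.

\begin{lemma}\label{iso}
The map $\theta$ is an isomorphism of $\cS$ onto $\cS'$.
\end{lemma}
\begin{proof}
Since $\theta$ takes non-zero elements to non-zero elements, (S2) shows that it is injective on every set $\cS(\p,\q)$.

Let $g\in\cS'(\theta(\p),\theta(\q))$. Choose a path $w'$ from the base vertex of $d_\p$ to that of $d_\q$ with the label $u_\p gv_\q$. One has $\lambda'(d_\p^{2k}w'd_\q^{2k})=u_\p gv_\q$ for all $k$, so $d_\p^\infty w'd_\q^\infty\in X(A')$. Its preimage has the form $c_\p^\infty wc_\q^\infty$, where $w$ occupies the coordinates of $d_\p w'd_\q$. Then $\Theta(\lambda(w))=\lambda'(d_\p^2w'd_\q^2)=u_\p gv_\q$, and $\theta(\lambda(w))=g$. Thus $\theta$ maps $\cS(\p,\q)$ bijectively onto $\cS'(\theta(\p),\theta(\q))$.

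If $\theta(\p)=\theta(\q)$, it follows that there are $f,g$ with $fg=\one_\p$ and $gf=\one_\q$. By (\ref{nf2}), $f\in\cS^-\cap\cS^+$, and so $\p=\q$. Hence $\fP$ has at most as many elements as $\fP'$. The same argument for $\varphi^{-1}$ gives equality, and $\theta$ is bijective on the vertices.
\end{proof}

\begin{lemma}\label{transfer}
The labellings $x\mapsto\theta(\lambda(x_0))$ and $x\mapsto\lambda'(\varphi(x)_0)$ of $X(A)$ are linked.
\end{lemma}
\begin{proof}
Set $\mu(x)=\theta(\lambda(x_0))$. For every vertex $j$, of type $\p$ say, choose a path $a_j$ from $i_\p$ to $j$ and a path $b_j$ from $j$ to $i_\p$, both with label $\one_\p$. For $x\in X(A)$ with $s(x_0)=j$ define
\begin{align*}
\ell_0(x)&=v_\p\,\Lambda(c_\p^\infty a_j.\,x_{[0,\infty)};\,-|c_\p a_j|,\,K),\\
r_0(x)&=\Lambda(x_{(-\infty,0)}.\,b_jc_\p^\infty;\,-K,\,|b_jc_\p|)\,u_\p.
\end{align*}
These maps are locally constant. Let $n\ge2K$ and $s(x_n)=k$. Computing $\theta(\lambda(x_{[0,n)}))$ with the path $a_jx_{[0,n)}b_k$ gives
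\begin{equation}\label{t1}
\mu^{(n)}(x)=\ell_0(x)\,\Lambda(x;K,n-K)\,r_0(\sigma^nx).
\end{equation}
Let $\tilde x$ arise from $x$ by inserting at $0$ the neutral cycle $b_jc_\p^4a_j$, whose length we call $m$. Since $u_\p v_\p=\lambda'(d_\p^2)$, one has $r_0(x)\ell_0(x)=\Lambda(\tilde x;-K,m+K)$. By Lemma \ref{subst},
\begin{equation}\label{t2}
r_0(x)\ell_0(x)=\Lambda(x;-K,K).
\end{equation}
Now set
$$
\nu(x)=\lambda'(\varphi(x)_{3K}),\qquad \ell(x)=\ell_0(x)\Lambda(x;K,3K),\qquad r(x)=r_0(\sigma^{4K}x).
$$
Then (\ref{t1}) gives $\ell r=\mu^{(4K)}$, and (\ref{t2}) gives $r(\ell\circ\sigma^{4K})=\nu^{(4K)}$. Together they give $\ell(x)=\mu^{(2K)}(x)\ell_0(\sigma^{2K}x)$, and therefore
$$
\mu(x)\ell(\sigma x)=\mu^{(2K+1)}(x)\ell_0(\sigma^{2K+1}x)=\ell_0(x)\Lambda(x;K,3K+1)=\ell(x)\nu(x).
$$
By Lemma \ref{delay}, $\mu$ is linked to $\nu$, which is a translate of $x\mapsto\lambda'(\varphi(x)_0)$.
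\end{proof}

\begin{theorem}\label{conj}
Let $\cS$ and $\cS'$ be $\cR$-graph semigroups that satisfy \textup{(S1)} and \textup{(S2)}, and let $A$ and $A'$ be saturated matrices over $\Z_+\cS$ and $\Z_+\cS'$. Then $X(A)$ and $X(A')$ are topologically conjugate if and only if there is an isomorphism $\theta:\cS\to\cS'$ such that $\theta(A)$ and $A'$ are strong shift equivalent over $\Z_+\cS'$.
\end{theorem}
\begin{proof}
One has $X(\theta(A))=X(A)$. For sufficiency apply Lemma \ref{easy}. For necessity apply Lemmas \ref{iso}, \ref{transfer} and \ref{linked}.
\end{proof}

Isomorphisms of $\cR$-graph semigroups come from isomorphisms of the data $(\fP,\cE^-,\cE^+,\cR)$, as the proof of \cite[Theorem 2.1]{Kr3} shows. There are thus only finitely many $\theta$ to be considered.

\section{Thick matrices}

In this section all matrices are typed, and $I$ is the diagonal matrix with the entries $\one_{\p(i)}$. We work with $M=A-I$, and we also write $M\approx M'$ for $I+M\approx I+M'$. Inequalities are meant coefficientwise. If $i\neq j$ and $M_{ij}\geq f\in\cS$, then a move allows us to add $f$ times row $j$ to row $i$, or to add column $i$ times $f$ to column $j$. If the row or column that is added is non-negative, then no entry decreases. We fix a type $\p\in\fP$.

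\begin{lemma}\label{hub}
For every saturated $A$ there is a saturated $A_1\approx A$ that has a vertex with two loops labelled $\one_\p$.
\end{lemma}
\begin{proof}
Choose $v\in\cS^-\cap\cS(\p,\p)$, $v\neq\one_\p$. At a vertex of type $\p$ choose cycles $b$ and $\bar b$ with the labels $v$ and $\bar v$. The cycles $c=b\bar b$ and $d=b^k\bar b^k$ are neutral. The subpaths of $c^\infty$ have only finitely many labels, so we can choose $k$ such that $b^k$ is not a subpath of $c^\infty$. Let $n\geq|d|+2$. Let $H$ be the subgraph of $\partial^nA$ that is induced on the paths of length $n$ that occur in concatenations of $c$ and $d$. It is strongly connected. It carries both $c^\infty$ and $d^\infty$, so it is not a single cycle.

Every vertex of $H$ is a path $w_1w_2$, where $w_1$ and $w_2$ are non-empty and meet at a boundary between two of the concatenated cycles. By (\ref{nf2}), $\lambda(w_1)\in\cS^+$ and $\lambda(w_2)\in\cS^-$. Hence the vertex has type $\p$. Let $\epsilon o\eta$ be an edge of $H$, where $\epsilon$ and $\eta$ are edges of $A$. These factorizations of $\epsilon o$ and $o\eta$ show that
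$$
\lambda(\epsilon o)^+=\lambda(\epsilon)\lambda(o)^+,\qquad \lambda(o\eta)^-=\lambda(o)^-\lambda(\eta).
$$
By (\ref{blocklabel}) the edge has the label $\one_\p$.

As long as $H$ has at least two vertices, and one of them carries no loop, eliminate such a vertex. The whole graph stays saturated by Lemma \ref{sat}. The subgraph that is induced on the remaining vertices of $H$ stays strongly connected, does not become a single cycle, and has only the label $\one_\p$. If one vertex remains, it has at least two loops.

Otherwise every remaining vertex of $H$ has a loop, so that its row in $M$ is non-negative. Take a cycle $i_0,i_1,\dots,i_m=i_0$ in $H$ through $m\geq2$ distinct vertices, and add the rows $i_1,\dots,i_{m-1}$ in turn to row $i_0$. Each addition provides the edge that is needed for the next one, and the last one provides a further loop at $i_0$. No entry has decreased, so the graph is still saturated.
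\end{proof}

Let $i$ be a vertex of type $\q$ with $M_{ii}\ge0$. Subdividing a loop at $i$ with label $\one_\q$ by a new vertex $k$ turns $M$ into
\begin{equation}\label{subdiv}
E_{ik}(-\one_\q)\,(M\oplus(-\one_\q))\,E_{ki}(-\one_\q).
\end{equation}
We can then add row $i$ to row $k$, and after that column $i$ to column $k$. The result $M'\approx M$ satisfies
$$
M'_{kj}=M_{ij},\qquad M'_{jk}=M_{ji},\qquad M'_{kk}=M_{ii},\qquad M'_{ii}=M_{ii}-\one_\q,
$$
for all old vertices $j$, and its other entries are those of $M$. We call this \emph{doubling} $i$.

\begin{lemma}\label{large}
For every saturated $A$ there is a typed vertex set, containing all types, such that for every typed matrix $T$ on this set there is an $M\geq T$ with $M\approx A-I$.
\end{lemma}
\begin{proof}
By Lemma \ref{hub} we can assume that the $(h,h)$ entry of $A-I$ is at least $\one_\p$ for some vertex $h$. Double $h$, and call the new vertex $k$. The graph on the old vertices is still saturated, since $h$ keeps a loop with label $\one_\p$. Row $k$ and column $k$ are non-negative, and the entries at $(k,k)$, $(k,h)$ and $(h,k)$ are at least $\one_\p$. Each of the following procedures ends with no entry decreased, so these properties persist.

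Let $j$ be an old vertex and $f\in\cS(\p,\p(j))$. Adding column $k$ to column $h$ provides an additional edge from $k$ to $h$ with label $\one_\p$. Choose a path $\epsilon_1\cdots\epsilon_m$ through old vertices from $h$ to $j$ with label $f$. The row move along the additional edge creates an edge from $k$ to $t(\epsilon_1)$ with label $\lambda(\epsilon_1)$. The row move along this edge creates an edge from $k$ to $t(\epsilon_2)$ with label $\lambda(\epsilon_1\epsilon_2)$, and so on. Each of these $m$ moves changes only row $k$, and deletes only an edge that the preceding step has created. In the end the $(k,j)$ entry has grown by at least $f$. Symmetrically, the $(j,k)$ entry can be increased by any element of $\cS(\p(j),\p)$.

For old vertices $i,j$ we can therefore arrange that the $(i,k)$ entry is at least $g$ and the $(k,j)$ entry is at least $g'$, for any given $g,g'$ of the right types. Adding $g$ times row $k$ to row $i$ then increases the $(i,j)$ entry by at least $gg'$. By (\ref{through}) the entries between old vertices can be made as large as we please. Once row $h$ is non-negative, adding it to row $k$ increases the $(k,k)$ entry by the $(h,k)$ entry, which can also be made as large as we please.
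\end{proof}

By the \emph{generators} of $\cS$ we mean the edges and the idempotents $\one_\q$. Let $\cV$ be a typed vertex set with at least three vertices of each type, and let $\pi$ be a further vertex of type $\p$. A matrix $M\ge0$ on $\{\pi\}\cup\cV$ is called \emph{thick} if $M_{\pi\pi}=\one_\p$, and if for $i\neq j$ the entry $M_{ij}$ contains every generator in $\cS(\p(i),\p(j))$ with a positive coefficient. If $M$ is thick, then $I+M$ is saturated.

\begin{lemma}\label{tothick}
For every saturated $A$ there is a thick $M$ with $M\approx A-I$.
\end{lemma}
\begin{proof}
By Lemma \ref{large} and repeated doubling we reach a matrix on a set $\cV$ with at least three vertices of each type, in which every entry contains every generator of the appropriate types at least twice. Let $i,i'\in\cV$ be distinct vertices of type $\p$. Subdivide a loop at $i$ with label $\one_\p$ by a new vertex $\pi$, as in (\ref{subdiv}), and add row $i$ twice to row $\pi$. Now the matrix is non-negative, its $(\pi,\pi)$ entry is $\one_\p$, and the other entries of row $\pi$ contain all generators.

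For $j\in\cV\setminus\{i\}$ and every generator $g\in\cS(\p(j),\p)$ add $g$ times row $i$ to row $j$. This puts $g$ into the $(j,\pi)$ entry. Finally, add $g$ times row $i'$ to row $i$ for every generator $g\in\cS(\p,\p)$.
\end{proof}

\begin{lemma}\label{allmoves}
Let $M$ be thick, $i\in\cV$ and $j\neq i$. For $f\in\cS(\p(i),\p(j))$ the matrix $E_{ij}(f)M$ is thick and $E_{ij}(f)M\approx M$. For $f\in\cS(\p(j),\p(i))$ the same holds for $ME_{ji}(f)$.
\end{lemma}
\begin{proof}
The matrix $E_{ij}(f)M$ is thick, since no entry decreases and row $\pi$ is unchanged. We use induction on the length of the normal form of $f$. A generator requires a single move. Otherwise write $f=gh$ with shorter $g$ and $h$, and choose $k\in\cV\setminus\{i,j\}$ whose type is the right type of $g$. By the induction hypothesis,
$$
M\approx E_{ik}(g)E_{kj}(h)M=E_{kj}(h)E_{ik}(g)E_{ij}(f)M\approx E_{ij}(f)M.
$$
The proof for columns is symmetric.
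\end{proof}

Let $N$ be a typed matrix over $\Z\cS$ on $\cV$, with coefficients of any sign. For a typed column $x\geq0$ and a typed row $y\geq0$ set
$$
\Phi_{x,y}(N)=\begin{pmatrix}\one_\p&y\\x&N+xy\end{pmatrix}
=\begin{pmatrix}\one_\p&0\\x&I\end{pmatrix}\begin{pmatrix}\one_\p&0\\0&N\end{pmatrix}\begin{pmatrix}\one_\p&y\\0&I\end{pmatrix}.
$$
Every thick matrix has this form. By (\ref{through}), $\Phi_{x,y}(N)$ is thick for all sufficiently large $x$ and $y$.

We write $N\simeq N'$ if the typed matrices $N$ and $N'$ can be transformed into one another by typed elementary row and column operations, after direct summands $-\one_\q$ have been adjoined to both and the vertices have been renamed.

\begin{proposition}\label{phi}
Let $\Phi_{x,y}(N)$ and $\Phi_{x',y'}(N')$ be thick. If $N\simeq N'$, then $\Phi_{x,y}(N)\approx\Phi_{x',y'}(N')$.
\end{proposition}
\begin{proof}
If $\tilde x\ge x$ and $\tilde y\geq y$, then $\Phi_{\tilde x,\tilde y}(N)$ arises from $\Phi_{x,y}(N)$ by operations that are covered by Lemma \ref{allmoves}. Any two pairs $(x,y)$ have a common upper bound. Hence all thick matrices $\Phi_{x,y}(N)$ with the same $N$ lie in one class under $\approx$, which we call $\Phi(N)$.

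For $E=E_{ij}(f)$, with $i,j\in\cV$ and $f\in\cS(\p(i),\p(j))$, one has
$$
(\one_\p\oplus E)\,\Phi_{x,y}(N)=\Phi_{Ex,y}(EN).
$$
By Lemma \ref{allmoves}, $\Phi(EN)=\Phi(N)$ for all $N$. Such matrices $E$ and their inverses generate all typed elementary matrices, and the same argument applies to columns. Thus $\Phi(N)$ is unchanged by typed elementary operations on $N$.

Let $i\in\cV$ have type $\q$. Choose $x,y$ so large that $\Phi_{x,y}(N)$ is thick and that its $(i,i)$ entry contains all generators in $\cS(\q,\q)$. Doubling $i$ yields a thick matrix. It arises from $\Phi_{x,y}(N)\oplus(-\one_\q)$ by elementary operations that involve only $i$ and the new vertex. It therefore equals $\Phi_{\tilde x,\tilde y}(\tilde N)$, where $\tilde N$ arises from $N\oplus(-\one_\q)$ by the same operations. Hence $\Phi(N)=\Phi(\tilde N)=\Phi(N\oplus(-\one_\q))$.
\end{proof}

\section{Flow equivalence}

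For an $n\times n$ matrix $M$ over $\Z\cS$ let $M^\sharp$ be the typed matrix on $\{1,\dots,n\}\times\fP$ with the entries $\one_\q M_{ij}\one_\fr$. The map $M\mapsto M^\sharp$ is multiplicative, and it takes elementary matrices to products of typed elementary matrices. If $A$ is typed, then $A^\sharp$ is, up to renaming, $A$ with isolated vertices adjoined. It follows for typed $A$ and $A'$ that
\begin{equation}\label{typed}
I-A\sim I-A'\quad\Longrightarrow\quad A-I\simeq A'-I,
\end{equation}
where on the right $I$ has the meaning of Section 5.

\begin{theorem}\label{flow}
Let $\cS$ and $\cS'$ be $\cR$-graph semigroups that satisfy \textup{(S1)} and \textup{(S2)}, and let $A$ and $A'$ be saturated matrices over $\Z_+\cS$ and $\Z_+\cS'$. Then $X(A)$ and $X(A')$ are flow equivalent if and only if there is an isomorphism $\theta:\cS\to\cS'$ such that $I-\theta(A)$ and $I-A'$ are stably elementarily equivalent over $\Z\cS'$.
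\end{theorem}
\begin{proof}
We prove necessity. By the theorem of Parry and Sullivan \cite{PS} (see also \cite{BCE}), flow equivalent subshifts are conjugate to discrete towers over a common base, with locally constant heights $h_1$ and $h_2$. The tower of height $h_1+h_2$ is a tower over both of them. Thus a tower over $X(A)$ is conjugate to a tower over $X(A')$.

For large $n$ the height of the first tower is a function of the edges of $\partial^nA$. Subdividing these edges accordingly gives a matrix $B\approx A$ such that $X(B)$ is conjugate to the tower. By Lemma \ref{sat}, $B$ is saturated. In the same way one obtains a saturated $B'\approx A'$. By Theorem \ref{conj} there is a $\theta$ such that $\theta(B)$ and $B'$ are strong shift equivalent. Hence $\theta(A)\approx A'$, and Lemma \ref{easy} gives $I-\theta(A)\sim I-A'$.

We prove sufficiency. We can assume that $\cS=\cS'$ and that $\theta$ is the identity. By Lemma \ref{tothick} there are thick matrices
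$$
\Phi_{x,y}(N)\approx A-I,\qquad \Phi_{x',y'}(N')\approx A'-I.
$$
By Lemma \ref{easy} and (\ref{typed}), $\one_\p\oplus N\simeq\one_\p\oplus N'$. Since $-I_2$ is a product of elementary matrices over $\Z$, it follows that
$$
N\simeq N\oplus(-\one_\p)\oplus(-\one_\p)\simeq N\oplus\one_\p\oplus\one_\p\simeq N'\oplus\one_\p\oplus\one_\p\simeq N'.
$$
By Proposition \ref{phi}, $A\approx A'$. Apply Lemma \ref{easy}.
\end{proof}

\begin{theorem}\label{range}
For every square matrix $M$ over $\Z\cS$ there is an $\cS$-presentation $X(A)$ with $I-A\sim M$. Consequently the flow equivalence classes of $\cS$-presentations correspond bijectively to the stable elementary equivalence classes of square matrices over $\Z\cS$, taken modulo the automorphisms of $\cS$.
\end{theorem}
\begin{proof}
Write $M=I-B$. The matrix $B^\sharp$ equals $PQ$, where $P$ has the entry $\one_\q B_{ij}$ at $((i,\q),j)$, and $Q$ has the entry $\one_\q$ at $(i,(i,\q))$ and zeros elsewhere. One has $QP=B$, so $I-B^\sharp\sim M$ by (\ref{PQ}).

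Let $N$ be the direct sum of $-M^\sharp$, of $\one_\p$, and of three summands $-\one_\q$ for every $\q\in\fP$. Take a thick $\Phi_{x,y}(N)$, and let $A$ be the saturated matrix that is obtained by adding the typed identity to it. Typed elementary operations turn $-\Phi_{x,y}(N)$ into $(-\one_\p)\oplus(-N)$, and then into the direct sum of $M^\sharp$ and a typed identity matrix. Hence $I-A\sim I-B^\sharp\sim M$. Subdivide the edges whose labels lie in neither $\cS^-$ nor $\cS^+$, and apply Lemma \ref{sat}, Lemma \ref{easy} and Theorem \ref{flow}.
\end{proof}

For an $n\times n$ matrix $A$ we define the \emph{Bowen-Franks module} as the left module
$$
BF(A)=(\Z\cS)^n/(\Z\cS)^n(I-A).
$$
By Theorem \ref{flow} it is an invariant of flow equivalence, up to isomorphisms of the semigroup. In Franks' theorem the Bowen-Franks group has to be supplemented by a sign, that is, by an element of $K_1(\Z)$. There is a counterpart of this.

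\begin{corollary}
Let $A$ and $A'$ be saturated matrices over $\Z_+\cS$, such that $I-A$ and $I-A'$ act injectively on row vectors and $BF(A)\cong BF(A')$. Then $I-A\sim T\oplus(I-A')$ for an invertible matrix $T$. If $T$ has the trivial class in $K_1(\Z\cS)$, then $X(A)$ and $X(A')$ are flow equivalent. Among such matrices, at most $\operatorname{card}K_1(\Z\cS)$ flow equivalence classes share a given module.
\end{corollary}
\begin{proof}
Set $M=I-A$ and $M'=I-A'$. Lift the isomorphism to matrices $F,G$ with $MG=FM'$. The mapping cone of this map of resolutions is the short exact sequence of free modules with the maps $(M,-F)$ and $\binom{G}{M'}$. Choose a splitting $(H,J)$, so that $HG+JM'=I$. Then
$$
T=\begin{pmatrix}M&-F\\H&J\end{pmatrix}\ \text{ is invertible, and }\quad T\begin{pmatrix}I&G\\0&M'\end{pmatrix}=\begin{pmatrix}M&0\\H&I\end{pmatrix}.
$$
Hence $M\sim T(I\oplus M')$, and $T(I\oplus M')\sim T\oplus M'$ by Whitehead's lemma. The class of $T\oplus M'$ depends only on $M'$ and on the class of $T$ in $K_1$. Apply Theorem \ref{flow}.
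\end{proof}

\section{Graph inverse semigroups and a class of examples}

The ring $\Z\cS(G)$ is the Cohn path algebra over $\Z$ of the reversed graph of $G$ (see \cite{AAS}). Let $G$ be strongly connected and not a single cycle. Let $\mathcal F$ be the set of edges that are the only incoming edge of their target. A cycle in $\mathcal F$ would be all of $G$, so $\mathcal F$ is a disjoint union of rooted trees. Contracting these trees gives a strongly connected graph $\widehat G$ in which every vertex has at least two incoming edges. We write $\hat\q$ for the image of a vertex $\q$.

\begin{proposition}\label{contract}
The semigroup $\cS(\widehat G)$ satisfies \textup{(S1)} and \textup{(S2)}. For every saturated matrix $A$ over $\Z_+\cS(G)$ there is a saturated matrix $\gamma(A)$ over $\Z_+\cS(\widehat G)$ with $X(\gamma(A))=X(A)$.
\end{proposition}
\begin{proof}
Condition (S1) is clear. Let $f\in\cS(\widehat G)$ be non-zero, and let $u$ be the path in $\widehat G$ that corresponds to $f^+$. For a path $w$ that ends at the left type of $f$, the product $w^-f$ is non-zero if and only if one of $u$ and $w$ is a suffix of the other. As every vertex has two incoming edges, the set of these $w$ determines $u$. Symmetrically $f^-$ is determined, and (S2) follows.

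Let $\gamma$ replace $\one_\q$ by $\one_{\hat\q}$, and replace $e^\pm$ by $\one_{\widehat{s(e)}}$ for $e\in\mathcal F$. Two distinct edges with the same target are not in $\mathcal F$. Hence $\gamma$ respects the relations between generators with matching types, and it is multiplicative on products with matching types. It takes normal forms to normal forms, and so it takes non-zero elements to non-zero elements. By inserting walks in the trees one sees that it maps $\cS(G)(\q,\fr)$ onto $\cS(\widehat G)(\hat\q,\hat\fr)$. Apply $\gamma$ to the labels of $A$.
\end{proof}

Theorems \ref{conj} and \ref{flow} therefore apply to all $\cS(G)$-presentations. The Markov-Dyck shift of $G$ is the presentation with vertex set $\fP$ and edge set $\cE^-\cup\cE^+$, in which every edge is its own label. For $G=\widehat G$ its flow equivalence class determines $G$, as was proved in \cite{CS} and as Theorem \ref{flow} shows again. Without this hypothesis there are non-trivial flow equivalences.

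\begin{corollary}
Let $G'$ arise from $G$ by replacing an edge with a path of seven edges. Then the Markov-Dyck shifts of $G$ and $G'$ are flow equivalent. In particular, the Dyck shift $D_2$ is flow equivalent to the Markov-Dyck shift of the graph that consists of a loop and a cycle of length seven with one common vertex.
\end{corollary}
\begin{proof}
Let $e$ be the edge, leading from $\q$ to $\fr$, and let $k_1,\dots,k_6$ be the new vertices. One has $\widehat{G'}=\widehat G$, where the last edge of the new path takes the place of $e$. Let $A$ and $A'$ be the two matrices over $\Z_+\cS(\widehat G)$. The block of $I-A'$ on the new vertices is $\one_{\hat\q}T+(1-\one_{\hat\q})I$, where $T$ is the $6\times6$ integer matrix with $1$ on the diagonal, $-1$ next to the diagonal, and $0$ elsewhere. One has $\det T=1$, so this block is a product of elementary matrices. The first column of $T^{-1}$ is $(0,-1,-1,0,1,1)$, and by symmetry
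$$
(T^{-1})_{11}=(T^{-1})_{66}=0,\qquad (T^{-1})_{16}=(T^{-1})_{61}=1.
$$
The remaining non-zero entries of $I-A'$ that involve new vertices are $-\one_{\hat\q}$ at $(\q,k_1)$ and at $(k_1,\q)$, $-\gamma(e^-)$ at $(k_6,\fr)$, and $-\gamma(e^+)$ at $(\fr,k_6)$. The Schur complement of the block is therefore $I-A$. Hence $I-A'\sim I-A$. Apply Theorem \ref{flow}.
\end{proof}

We now let $\cS=\cD_N$. All classes of Theorem \ref{range} are already found inside the Dyck shift $D_N$.

\begin{proposition}
Every $\cD_N$-presentation is flow equivalent to a subshift that arises from $D_N$ by excluding finitely many words.
\end{proposition}
\begin{proof}
Number the edges of the presentation as $\epsilon_1,\epsilon_2,\dots$, and let $m$ exceed the lengths of the normal forms of their labels. Replace $\epsilon_k$ by the word
$$
(\alpha_1^-)^m(\alpha_2^-\alpha_2^+)^k(\alpha_1^+)^m,
$$
followed by the normal form of $\lambda(\epsilon_k)$. The product of these symbols is $\lambda(\epsilon_k)$. In a concatenation of such words, $(\alpha_1^-)^m\alpha_2^-$ occurs precisely at the beginnings of the words, and $k$ can be read from the symbols that follow. The encoded bi-infinite paths therefore form a subshift of finite type. Its intersection with $D_N$ is a tower over the presentation.
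\end{proof}

For a tuple $B=(B_1,\dots,B_N)$ of matrices in $GL_d(\Z)$, Theorem \ref{range} provides a $\cD_N$-presentation $X_B=X(A)$ with
$$
I-A\sim I-\sum_{1\le i\le N}B_i\,\alpha_i^+.
$$
All of these subshifts have the same associated semigroup.

\begin{proposition}
The subshifts $X_B$ and $X_{B'}$ are flow equivalent if and only if, after a permutation of the indices, the tuples $B$ and $B'$ are simultaneously conjugate over $\Z$.
\end{proposition}
\begin{proof}
The automorphisms of $\cD_N$ are the permutations of the indices. Sufficiency follows from Theorem \ref{flow}, since similar matrices are stably elementarily equivalent.

For necessity we recover $B$ from the Bowen-Franks module $W$. This module is generated by the entries of a column $\xi=(\xi_1,\dots,\xi_d)$, subject to the relation $\xi=\sum_i\alpha_i^+B_i\xi$. It follows that $\alpha_i^-\xi=B_i\xi$.

The $\xi_j$ are linearly independent over $\Z$. To see this, let $W_n$ be the free abelian group on the symbols $u\xi_j$, where $u\in\cS^+$ has length $n$. Embed $W_n$ into $W_{n+1}$ by $u\xi\mapsto\sum_iu\alpha_i^+B_i\xi$. On the direct limit let $\alpha_i^+$ act by prefixing. Let $\alpha_i^-$ delete an initial $\alpha_i^+$, and annihilate the symbols with another initial letter. This defines a module in which the relation holds and the $\xi_j$ are independent.

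Let $W_\circ$ be the subgroup of $W$ that is generated by the $\xi_j$. One has $\alpha_1^-W_\circ=W_\circ$. The elements $u\xi_j$, $u\in\cS^+$, generate $W$ as a group, so every element of $W$ is mapped into $W_\circ$ by all high powers of $\alpha_1^-$. Hence $W_\circ$ is the largest finitely generated subgroup of $W$ that $\alpha_1^-$ maps onto itself. It is thus determined by $W$, and the $\alpha_i^-$ act on its basis $\xi$ by the matrices $B_i$.
\end{proof}

An irreducible subshift of finite type is flow equivalent to its inverse, by Franks' theorem. This fails for $\cD_N$-presentations. The inverse of $X(A)$ is presented by the transpose of $A$, with the anti-automorphism that exchanges $\alpha_i^-$ and $\alpha_i^+$ applied to the entries. For $d=1$ and $B=(1,\dots,1)$, the invariants of $X_B$ and of its inverse are therefore represented by $1-\sum_i\alpha_i^+$ and by $1-\sum_i\alpha_i^-$. Let these act on the free abelian group with basis $\cS^+$, by prefixing and deleting as above, where the $\alpha_i^-$ annihilate the empty word. The second element acts bijectively, because $\sum_i\alpha_i^-$ is locally nilpotent. The first one does not, because the empty word is not in its image. Bijectivity is preserved by stable elementary equivalence, and both elements are fixed by the automorphisms of $\cD_N$. By Theorem \ref{flow}, $X_B$ is not flow equivalent to its inverse.

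\end{document}
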